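\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title{Diameters and evolutes of real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We prove that the largest number of isolated diameters (double normals) of a real plane algebraic curve of degree $d\ge2$ is $\frac12(d^4-6d^2+5d)+\lfloor d/2\rfloor$. We also prove that the largest number of points in which a transverse line can meet the evolute of such a curve is $2d(d-1)$. This settles two problems of Piene, Riener and Shapiro.
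\end{abstract}

\maketitle

\section{Introduction}

A \emph{diameter} of a plane curve is a pair of distinct smooth points such that the segment joining them is perpendicular to the curve at both ends. Diameters are also called double normals or bottlenecks. The \emph{evolute} of the curve is the locus of its centers of curvature. Both appear when the curve propagates as a wavefront: the front touches itself at the midpoints of diameters, and its cusps travel along the evolute.

For a general algebraic curve of degree $d$, the complex counts attached to these objects are known. The evolute has degree $3d(d-1)$, and there are $\frac12(d^4-5d^2+4d)$ complex diameters (\cite{Salmon}, \cite{DEW}, \cite{PRS}). We are interested in how much of this can be seen in the real plane.

Piene, Riener and Shapiro posed four extremal problems of this kind in \cite{PRS}. Their Problem 3 asks for the maximal number of diameters of a real curve of degree $d$. Their Problem 1 asks for the maximal $\bR$-degrees of its evolute and of its curve of normals, where the \emph{$\bR$-degree} of a curve is the largest number of real points it shares with a line transverse to it. They settled the question for the curve of normals and gave lower bounds in the other two cases, using small deformations of line arrangements. These bounds are $\frac12d^4-d^3+\frac12d$ for diameters and $d(d-2)$ for the evolute, and we know of no later improvement. Diameters have also been studied through Morse theory (\cite{TW}, \cite{Siersma}) and in connection with the reach of a variety (\cite{DEW}, \cite{BW}).

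Some curves, such as circles, have continuous families of diameters, so we count the isolated ones. We determine their maximal number in every degree.

\begin{thm}\label{thm:diameters}
Let $d\ge2$. A real plane curve of degree $d$ has at most
\[\frac{d^4-6d^2+5d}{2}+\left\lfloor\frac d2\right\rfloor\]
isolated diameters, and there is a nonsingular curve of degree $d$ with exactly this many diameters.
\end{thm}

For $d=2,3,4,5,6$ the maxima are $2$, $22$, $92$, $252$, $558$, while the complex counts are $2$, $24$, $96$, $260$, $570$. The difference is $\lfloor(d-1)^2/2\rfloor$, so the complex count is attained over the reals only by conics.

For the evolute, the answer is two thirds of the complex degree.

\begin{thm}\label{thm:evolute}
Let $d\ge2$. The maximal $\bR$-degree of the evolute of a real plane curve of degree $d$ is $2d(d-1)$.
\end{thm}

The upper bound in Theorem \ref{thm:diameters} comes from diameters which join a non-real point to its conjugate. They are the critical points of the squared distance from the complex curve to $\bR^2$, and an index count in the spirit of Klein's formula \cite{Klein} forces many of them to exist. To attain the bound we flatten the curve. Its diameters then come from pairs of vertical tangents and from Reeb chords of its Legendrian lift, and we build curves with enough of both by an induction which raises the degree by two.

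For Theorem \ref{thm:evolute}, we use a map which turns the circles centered on a given line into straight lines. Osculating circles centered on that line become inflectional tangents, to which the Klein--Schuh formula applies.

The use of nearly horizontal curves to produce diameters is already present in \cite{PRS}, and the number $\frac12(d^4-6d^2+5d)$ arises there in the study of deformed line arrangements. Our two inductions are small perturbation arguments in the tradition of Harnack \cite{Harnack} and of Viro's patchworking \cite{Viro}, but they need only the implicit function theorem. We do not treat Problems 2 and 4 of \cite{PRS}, on the cusps and nodes of the evolute.

Section \ref{sec:notation} fixes our conventions. In Section \ref{sec:complex} we study complex diameters and bound the number of real ones. In Section \ref{sec:chords} we relate diameters to Reeb chords, construct the extremal curves and prove Theorem \ref{thm:diameters}. Section \ref{sec:evolutes} contains the proof of Theorem \ref{thm:evolute}.

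\section{Notation}\label{sec:notation}

A \emph{curve of degree $d$} is given by a squarefree polynomial $F\in\bR[x,y]$ of degree $d$. We write $\Gamma\subset\bR^2$ and $\Gamma_\bC\subset\bC^2$ for its real and complex zero sets, and $X\subset\CP^2$ for the closure of $\Gamma_\bC$. A zero of $F$ is \emph{smooth} if $\nabla F\ne0$ there. A \emph{perturbation} of $\Gamma$ is a small change of $F$ among real polynomials of degree $d$. The evolute of $\Gamma$ is the set of its centers of curvature at the smooth real points where the curvature is nonzero.

We extend the dot product $\bC$-bilinearly to $\bC^2$. For $p\in\bC^2$, the vector $\Im p\in\bR^2$ is taken coordinatewise.

We call $\Gamma$ \emph{regular} if $X$ is nonsingular and meets the line at infinity in $d$ distinct points, none of which is $[1:\pm i:0]$. This is a nonempty Zariski open condition. In this case $X$ is irreducible of genus $\binom{d-1}{2}$, and its canonical bundle $K_X$ has degree $d(d-3)$.

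We will use two elementary facts repeatedly. First, if polynomials $F_s$ of bounded degree converge to $F_0$, then every compact arc of smooth zeros of $F_0$ is a limit, with all derivatives, of arcs of smooth zeros of $F_s$. Second, say that a real analytic function \emph{changes sign} at a point if it has a zero of odd order there. Then every real analytic function uniformly close to it changes sign at a nearby point.

\section{Complex diameters}\label{sec:complex}

\begin{defn}
A \emph{complex diameter} of $\Gamma$ is an unordered pair $\{p,q\}$ of distinct smooth points of $\Gamma_\bC$ such that $(p,q)$ is a critical point of
\[D(p,q)=(p-q)\cdot(p-q)\]
on $\Gamma_\bC\times\Gamma_\bC$. It is \emph{nondegenerate} if this critical point is nondegenerate, and \emph{conjugate} if $q=\bar p$.
\end{defn}

Equivalently, $p-q$ is orthogonal to the tangent lines at $p$ and $q$. The diameters of $\Gamma$ are the complex diameters with both ends real. The following count is known (\cite{DEW}, \cite{PRS}). We include a proof because we need the inequality for every regular curve.

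\begin{lem}\label{lem:count}
A regular curve of degree $d\ge2$ has at most $\frac12(d^4-5d^2+4d)$ complex diameters.
\begin{proof}
Homogenize $F$ with a variable $z$. The map sending a point to its normal line is
\[\nu=[\,zF_y:-zF_x:yF_x-xF_y\,]:X\longrightarrow(\CP^2)^\vee.\]
At an affine point of $X$ we have $(F_x,F_y)\ne0$ by smoothness. At a point at infinity, $(F_x,F_y)$ is a nonzero multiple of $(y,-x)$, by transversality and Euler's identity. There $yF_x-xF_y\ne0$, because $x^2+y^2\ne0$. So the three forms have no common zero on $X$, and the pullback of a line by $\nu$ has degree $d^2$.

The preimage of $[0:0:1]$ consists of the $d$ points at infinity. Near such a point $[x:y:0]$, the function $z$ is a local coordinate on $X$, so $\nu$ is an immersion with tangent direction $[F_y:-F_x]=[x:y]$. These $d$ directions are distinct. Hence the points of $N=\nu(X)$ close to $[0:0:1]$, other than this point itself, have a single preimage. Thus $\nu$ is birational onto $N$, and $\deg N=d^2$.

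A point of $N$ with $r$ preimages has $\delta$-invariant at least $\binom r2$. By the genus formula, there are at most
\[\binom{d^2-1}{2}-\binom{d-1}{2}-\binom d2=\frac{d^4-5d^2+4d}{2}\]
pairs of distinct affine points with the same normal. The ends of a complex diameter form such a pair.
\end{proof}
\end{lem}

\begin{lem}\label{lem:generic}
Every curve of degree $d\ge3$ has arbitrarily small regular perturbations all of whose complex diameters are nondegenerate.
\begin{proof}
Let $V$ be the space of complex polynomials of degree at most $d$. For $F\in V$, distinct points $p,q\in\bC^2$ and $\lambda,\mu\in\bC^*$, put
\[\Psi(F,p,q,\lambda,\mu)=\big(F(p),\ F(q),\ \nabla F(p)-\lambda(p-q),\ \nabla F(q)-\mu(q-p)\big)\in\bC^6.\]
Polynomials of degree at most $3$ have arbitrary $1$-jets at two distinct points, so $\Psi$ is a submersion. Apply generic smoothness to the projection $\Psi^{-1}(0)\to V$. It shows that $0$ is a regular value of $\Psi(F,\cdot)$ for all $F$ in a nonempty Zariski open set. The real points of such a set are dense in the space of real polynomials.

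The equations $\Psi(F,\cdot)=0$ are the Lagrange multiplier equations for $D$ under the constraints $F(p)=F(q)=0$. Their Jacobian at a solution is invertible exactly when the constrained critical point is nondegenerate.
\end{proof}
\end{lem}

The next proposition is the obstruction to having only real diameters.

\begin{prop}\label{prop:conjugate}
Let $\Gamma$ be a regular curve of degree $d\ge2$ whose complex diameters are nondegenerate, and let $2m$ be the number of its non-real points at infinity. Then $\Gamma$ has at least $\binom d2-m$ conjugate diameters.
\begin{proof}
On $\Gamma_\bC$, consider the function and the $(1,0)$-form
\[h=|\Im p|^2,\qquad \alpha=\Im p\cdot dp=(\Im x)\,dx+(\Im y)\,dy.\]
They satisfy $dh=2\Im\alpha$. At a non-real point $p$, the form $\alpha$ vanishes if and only if $p-\bar p$ is orthogonal to the tangent line at $p$. By conjugation, this holds if and only if $\{p,\bar p\}$ is a complex diameter. In particular $\alpha$ has finitely many non-real zeros.

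Let $p(t)$ be a local parametrization at such a zero, and parametrize the curve near $\bar p$ by $s\mapsto\overline{p(\bar s)}$. In these coordinates $h(t)=-\frac14D(t,\bar t)$. The real plane $s=\bar t$ spans $\bC^2$ over $\bC$, so the Hessian of $h$ is nondegenerate because that of $D$ is. Hence each non-real zero of $\alpha$ has index $\pm1$. Here the index of a section at a point is the winding number of its coefficient in a holomorphic local frame.

Now consider the section $\beta=\alpha^2/h$ of $K_X^{\otimes2}$ over $\Gamma_\bC\setminus\Gamma$. We examine it near the remaining points of $X$. At real points we use a local coordinate $t$ which commutes with conjugation.

Near a point of $\Gamma$ we have $\Im p(t)=(\Im t)\,w(t)$, where $w$ is a smooth $\bR^2$-valued function equal to $p'(t)$ for real $t$. Thus
\begin{equation}\label{eq:beta}
\beta=\left(\frac{w}{|w|}\cdot p'\right)^2dt^2
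\end{equation}
extends continuously across $\Gamma$, with no zeros on $\Gamma$.

Near a point at infinity, $p(t)=v/t+r(t)$ with $v\ne0$ and $r$ holomorphic. If the point is real, then $v$ is real and \eqref{eq:beta} holds with $w=-v/|t|^2+O(1)$. Therefore $\beta=(|v|^2+o(1))\,t^{-4}dt^2$, which has index $-4$.

If the point at infinity is not real, then $v$ and $\bar v$ are linearly independent, so $|v\cdot v|<v\cdot\bar v$ by the Cauchy--Schwarz inequality. We compute
\[2i\alpha=\Big(\frac vt-\frac{\bar v}{\bar t}+O(1)\Big)\cdot\Big(-\frac v{t^2}+O(1)\Big)dt
=\Big(v\cdot\bar v-(v\cdot v)\frac{\bar t}{t}+O(|t|)\Big)\frac{dt}{t^2\,\bar t}.\]
The last bracket has positive real part for small $t$. So $\alpha$ has index $-1$, and $\beta$ has index $-2$.

The indices of $\beta$ add up to $\deg K_X^{\otimes2}=2d(d-3)$. If $I$ is the sum of the indices of $\alpha$ at its non-real zeros, this gives
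\[2I-4(d-2m)-2\cdot2m=2d(d-3),\]
that is, $I=d(d-1)-2m$. So $\alpha$ has at least $d(d-1)-2m$ non-real zeros, and each conjugate diameter accounts for two of them.
\end{proof}
\end{prop}

\begin{prop}\label{prop:upper}
A curve of degree $d\ge2$ has at most $\frac12(d^4-6d^2+5d)+\lfloor d/2\rfloor$ isolated diameters.
\begin{proof}
A conic has at most two isolated diameters by inspection, so assume $d\ge3$. Let $\{p,q\}$ be an isolated diameter, and choose real analytic local parametrizations $p(s)$, $q(t)$. The two tangent vectors are real and parallel, so $D_{st}=-2p'\cdot q'\ne0$. The equation $D_s=0$ therefore defines an analytic function $t=\tau(s)$, which is real for real $s$. The nearby complex diameters correspond to the zeros of $D_t(s,\tau(s))$. This function is not identically zero, since $\{p,q\}$ is isolated. By Hurwitz's theorem, every sufficiently small perturbation of $\Gamma$ has a complex diameter close to $\{p,q\}$. That complex diameter is not conjugate, because $q\ne p=\bar p$.

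Given $k$ isolated diameters, take a small perturbation as in Lemma \ref{lem:generic}. It has at least $k$ complex diameters which are not conjugate. If it has $2m$ non-real points at infinity, then Lemma \ref{lem:count} and Proposition \ref{prop:conjugate} give
\[k\le\frac{d^4-5d^2+4d}{2}-\binom d2+m=\frac{d^4-6d^2+5d}{2}+m,\]
and $m\le\lfloor d/2\rfloor$.
\end{proof}
\end{prop}

\begin{rmk}
Having $d$ distinct real points at infinity is an open condition. The proof therefore shows that a curve of degree $d\ge3$ with this property has at most $\frac12(d^4-6d^2+5d)$ isolated diameters. In particular, a small deformation of $d$ real lines in general position is never extremal.
\end{rmk}

\section{Diameters and Reeb chords}\label{sec:chords}

\subsection{Flattening}

\begin{defn}
A \emph{fold} of $\Gamma$ is a smooth point with vertical tangent and nonzero curvature. An \emph{extremum} is a smooth point with horizontal tangent and nonzero curvature.

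A \emph{chord} is an unordered pair of distinct smooth points of $\Gamma$ with the same abscissa $a$, near which $\Gamma$ is given by analytic graphs $y=f(x)$ and $y=g(x)$ such that $f'-g'$ changes sign at $a$.
\end{defn}

Chords are Reeb chords of the Legendrian lift $(x,y,dy/dx)$ of $\Gamma$. Folds, extrema and chords persist under perturbation. They are also preserved by translations and by rescaling either coordinate.

\begin{lem}\label{lem:flatten}
Suppose that $\Gamma$ has $k$ folds with distinct abscissas, and $c$ chords. For small $\varepsilon>0$, its image under $(x,y)\mapsto(x,\varepsilon y)$ has at least $\binom k2+c$ diameters.
\begin{proof}
We look for critical points off the diagonal of
\[D_\varepsilon=(x_1-x_2)^2+\varepsilon^2(y_1-y_2)^2\]
on $\Gamma\times\Gamma$. Near two folds with abscissas $a\ne b$, there are local parameters in which $x_1=a\pm s^2$ and $x_2=b\pm t^2$. The pair is thus a nondegenerate critical point of $D_0$, and $D_\varepsilon$ has a critical point nearby.

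Near a chord, write the two points as $(s,f(s))$ and $(t,g(t))$. The critical point equations are
\begin{align*}
s-t+\varepsilon^2\big(f(s)-g(t)\big)f'(s)&=0,\\
s-t+\varepsilon^2\big(f(s)-g(t)\big)g'(t)&=0.
\end{align*}
Fix a small closed interval around the abscissa of the chord, at whose ends $f'-g'$ has opposite signs. On this interval, the first equation has a continuous solution $t=\tau_\varepsilon(s)$ which tends uniformly to $s$ as $\varepsilon\to0$. So $f'(s)-g'(\tau_\varepsilon(s))$ has a zero in the interval, and at that zero the second equation holds too.

The diameters we have found lie in disjoint neighborhoods of distinct unordered pairs, so they are distinct.
\end{proof}
\end{lem}

\subsection{Curves with many chords}

In this subsection we allow the empty curve $\{1=0\}$, of degree $0$.

Let $\Gamma=\{G=0\}$ have degree $n$. We call $a\in\bR$ \emph{good} if the line $x=a$ meets $\Gamma$ in exactly $n$ points and $G_x\ne0$ at each of them. The roots of $G(a,\cdot)$ are then simple. So over a neighborhood of $a$ the curve consists of $n$ graphs with nonzero slopes, and the good numbers form an open set.

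\begin{defn}
A curve $\Gamma$ of degree $n$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] It has at least $n(n-1)$ folds and at least $n(n-1)(n-2)+\lfloor n/2\rfloor$ chords.
\item[(A2)] It meets the $x$-axis in exactly $n$ points $(a_i,0)$, and each $a_i$ is good. If $\sigma_i$ is the slope at $(a_i,0)$, and $\sigma$ is the slope at any other point of $\Gamma$ with abscissa $a_i$, then $\sigma_i/\sigma<1$.
\item[(A3)] There are good numbers $x_-<x_+$ such that the strip $x_-<x<x_+$ contains the points $(a_i,0)$ and at least $n(n-1)$ extrema.
\end{enumerate}
\end{defn}

Only (A1) is needed for Theorem \ref{thm:diameters}. The other two conditions allow the induction to continue.

\begin{prop}\label{prop:admissible}
There is an admissible curve of every degree.
\begin{proof}
The empty curve and the line $y=x$ are admissible. Given an admissible curve $\Gamma=\{G=0\}$ of degree $n$, we construct one of degree $n+2$ by deforming the union of $\Gamma$ and the doubled $x$-axis. Fix $n(n-1)$ extrema as in (A3). Put $P(x)=G(x,0)$, a polynomial of degree $n$ with simple roots $a_i$.

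\smallskip
\emph{Step 1: an auxiliary function.}
Let $R_0(x)=(x-x_-)(x_+-x)$. Moving $x_+$ slightly, we may assume that $R_0'(a_i)\ne0$ for all $i$. For $\rho>0$, set
\[R(x)=R_0(x)+\rho\sum_{i=1}^n\frac{R_0'(a_i)}{x-a_i}.\]
As $\rho\to0$, the function $R$ tends to $R_0$ away from the $a_i$. Moreover, locally uniformly in $v\in\bC^*$,
\begin{gather*}
R(a_i+\rho v)\to R_0(a_i)+R_0'(a_i)/v,\\
R(a_i+\sqrt\rho\,v)\to R_0(a_i)>0,\qquad R'(a_i+\sqrt\rho\,v)\to R_0'(a_i)(1-v^{-2}).
\end{gather*}
The abscissas of the extrema differ from the $a_i$, since the $a_i$ are good. We can therefore fix $\rho$ so small that:
\begin{itemize}
\item $R$ has $n+2$ simple real zeros, all good for $\Gamma$: one near each $a_i$, and two more, $z_\pm$, near $x_\pm$;
\item $R'$ has $2n+1$ simple real zeros at which $R>0$: two near each $a_i$, and one near $\frac12(x_-+x_+)$;
\item $R>0$ at the abscissas of the chosen extrema;
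\item all these numbers other than $z_\pm$ lie in $(z_-,z_+)$, and $R'(z_-)>0>R'(z_+)$.
\end{itemize}
Then $Q=RP$ is a polynomial of degree $n+2$ with $Q(a_i)\ne0$. Put $c_i=Q(a_i)/P'(a_i)$.

\smallskip
\emph{Step 2: a model at the crossings.}
For real numbers $b_i$, consider the curves
\[C_i=\{(u,w):u=\varphi_i(w),\ w\ne0\},\qquad \varphi_i(w)=\frac{w}{\sigma_i}+\frac{b_i}{w}+\frac{c_i}{w^2}.\]
Let $\sigma$ be the slope of one of the other $n-1$ branches of $\Gamma$ over $a_i$. The equations $\varphi_i'(w)=0$ and $\sigma\varphi_i'(w)=1$ both have the form
\[\gamma w^3-b_iw-2c_i=0,\]
with $\gamma=1/\sigma_i$ and $\gamma=(1-\sigma_i/\sigma)/\sigma_i$ respectively. By (A2), $\gamma$ has the sign of $\sigma_i$ in all cases. The cubic has three simple real roots, all nonzero, as soon as $b_i^3/\gamma>27c_i^2$. We fix $b_i$ with the sign of $\sigma_i$, and so large in absolute value that this holds for all these $\gamma$. In particular $C_i$ has three folds.

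We claim that $C_i$ also has a chord. Changing the signs of $u$ and $w$ if necessary, we may assume for this purpose that $\sigma_i,b_i,c_i>0$. The critical points of $\varphi_i$ have sum zero and positive product, so exactly two of them, $w_1<w_2$, are negative. On $(-\infty,0)$, the function $\varphi_i$ increases from $-\infty$ to $u_1=\varphi_i(w_1)$, decreases to $u_2=\varphi_i(w_2)$, and then increases to $+\infty$. Let $f$ and $g$ be the inverses of the first and last of these three pieces. On $(u_2,u_1)$, the function $f'-g'$ tends to $-\infty$ at $u_2$ and to $+\infty$ at $u_1$. It therefore changes sign, which proves the claim.

\smallskip
\emph{Step 3: the new curve.}
Choose a polynomial $B(x)$ of degree at most $n$ with $B(a_i)=-b_iP'(a_i)$. For $s>0$, let $\Gamma_s$ be the zero set of
\[F_s(x,y)=y^2G(x,y)+s^4\,yB(x)-s^6\,Q(x),\]
which has degree $n+2$. Since $G_x=P'(a_i)$ and $G_y=-P'(a_i)/\sigma_i$ at $(a_i,0)$, we have the following limits as $s\to0$:
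\begin{align*}
F_s(x,y)&\to y^2G(x,y),\\
s^{-6}F_s(x,s^3Y)&\to P(x)Y^2-Q(x),\\
s^{-6}F_s(a_i+s^2u,\,s^2w)&\to P'(a_i)\,w^2\big(u-\varphi_i(w)\big).
\end{align*}
In these three systems of coordinates, $\Gamma_s$ thus approximates any compact smooth arc of, respectively, $\Gamma\setminus\{y=0\}$, the curve $H=\{Y^2=R(x)\}$, and $C_i$. On the approximating arcs, $|y|$ is respectively bounded away from zero, $O(s^3)$, and of exact order $s^2$. Arcs of different kinds are therefore disjoint for small $s$.

The folds, extrema and ends of chords of $\Gamma$ lie off the $x$-axis by (A2), so they persist on $\Gamma_s$. The curve $H$ has a fold over each zero of $R$, and two extrema over each of the $2n+1$ zeros of $R'$. Hence $\Gamma_s$ has at least
\[n(n-1)+(n+2)+3n=(n+2)(n+1)\]
folds, and at least $n(n-1)+2(2n+1)=(n+2)(n+1)$ extrema.

\smallskip
\emph{Step 4: the new chords.}
Besides the chords inherited from $\Gamma$, we find five families. Below, $y=f(x)$ is a branch of $\Gamma$ off the axis, and $y=f_s(x)$ is the nearby branch of $\Gamma_s$.
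\begin{enumerate}
\item \emph{Both ends near $H$.} The branches $Y=\pm\sqrt R$ form a chord over each zero of $R'$. This gives $2n+1$ chords.

\item \emph{Both ends near $C_i$.} Step 2 gives one chord for each $i$, so $n$ in all.

\item \emph{One end near an extremum of $\Gamma$, the other near $H$.} Let $f$ be the branch through one of the chosen extrema. Since $R>0$ at its abscissa, $\Gamma_s$ has two branches there with slopes $O(s^3)$. The difference between $f_s'$ and either of these slopes tends to $f'$, which changes sign. This gives $2n(n-1)$ chords.

\item \emph{One end near a fold of $H$, the other near $\Gamma$.} Let $z$ be a zero of $R$, and let $f$ be one of the $n$ branches of $\Gamma$ over $z$. This branch is off the axis because $P(z)\ne0$, and $f'(z)\ne0$ because $z$ is good. Near the fold, write $\Gamma_s$ as $x=\chi_s(Y)$, $y=s^3Y$. The tangents of the two arcs are parallel when
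\[f_s'(\chi_s(Y))\,\chi_s'(Y)-s^3=0.\]
The left side tends to $f'(\chi_0(Y))\chi_0'(Y)$, which has a simple zero at $Y=0$. So it has a simple zero nearby. At this zero $\chi_s'\ne0$, and we obtain a chord. This gives $n(n+2)$ chords.

\item \emph{One end near $C_i$, the other near $\Gamma$.} Let $f$ be one of the $n-1$ branches over $a_i$ which are off the axis, and put $\sigma=f'(a_i)$. Write the arcs approximating $C_i$ as $u=\varphi_{i,s}(w)$. The tangents are parallel when
\[f_s'\big(a_i+s^2\varphi_{i,s}(w)\big)\,\varphi_{i,s}'(w)-1=0.\]
The left side tends to $\sigma\varphi_i'(w)-1$, which has three simple real zeros by Step 2. At each of them $\varphi_i'\ne0$. This gives $3n(n-1)$ chords.
\end{enumerate}
All these chords are distinguished, from each other and from the inherited ones, by the limits of their ends on $\Gamma$, $H$ and the $C_i$. Their number is
\[(2n+1)+n+2n(n-1)+n(n+2)+3n(n-1)=6n^2+1.\]
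Since $n(n-1)(n-2)+6n^2=(n+2)(n+1)n$, the curve $\Gamma_s$ satisfies (A1) for small $s$.

\smallskip
\emph{Step 5: the new axis.}
Fix a small $Y_0>0$, independent of $s$. The equation $R=Y_0^2$ has $n+2$ simple solutions, close to the zeros of $R$. They are good for $\Gamma$ and are not roots of $P$. For small $s$, the line $y=s^3Y_0$ therefore meets $\Gamma_s$ in exactly $n+2$ points, with abscissas close to these solutions.

The vertical line through such a point meets $\Gamma_s$ in $n$ points near $\Gamma$, whose slopes are bounded away from zero. It also meets $\Gamma_s$ in two points near $H$, one of which is the given point. The slopes at these two points are nonzero, of opposite signs, and $O(s^3)$. Hence (A2) holds after the vertical translation which takes the line $y=s^3Y_0$ to the $x$-axis.

Finally, the two outermost solutions $z_\pm'$ of $R=Y_0^2$ satisfy $z_-<z_-'<z_+'<z_+$. Since $Y_0$ is small, the interval $(z_-',z_+')$ contains the abscissas of the extrema of $H$ and of the chosen extrema of $\Gamma$. Choose $x_-'\in(z_-,z_-')$ and $x_+'\in(z_+',z_+)$. These numbers are good for $\Gamma$, and $R>0$, $R'\ne0$ there. For small $s$ they are good for $\Gamma_s$, and (A3) holds with them.
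\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:diameters}]
The upper bound is Proposition \ref{prop:upper}. For the converse, take an admissible curve of degree $d$ and perturb it to a regular one. A nonsingular curve of degree at least $2$ has finitely many bitangents. After a small rotation none of them is vertical, so the folds have distinct abscissas. Condition (A1) survives both operations.

The image of this curve under $(x,y)\mapsto(x,\varepsilon y)$ is regular for all but finitely many $\varepsilon$, and its diameters are then isolated by Lemma \ref{lem:count}. By Lemma \ref{lem:flatten}, for small $\varepsilon$ their number is at least
\[\binom{d(d-1)}{2}+d(d-1)(d-2)+\left\lfloor\frac d2\right\rfloor=\frac{d^4-6d^2+5d}{2}+\left\lfloor\frac d2\right\rfloor.\qedhere\]
\end{proof}

\section{Evolutes}\label{sec:evolutes}

\subsection{Circles centered on a line}

The map
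\[\Phi(x,y)=(x,\ x^2+y^2)\]
sends circles centered on the $x$-axis into straight lines. Let $(x(t),y(t))$ be a unit speed arc with curvature $\kappa=x'y''-x''y'$, and put $u=x^2+y^2$. Then
\begin{equation}\label{eq:wronskian}
x'u''-x''u'=2(x'+\kappa y).
\end{equation}
When $\kappa\ne0$, the center of curvature has ordinate $y+x'/\kappa$. So it lies on the axis exactly when \eqref{eq:wronskian} vanishes.

To count such points we use Schuh's extension of Klein's formula. For a real projective curve $C$, put
\[e(C)=\sum_p\,(m_p-r_p).\]
The sum is over the real points $p$ of $C$, $m_p$ is the multiplicity of $C$ at $p$, and $r_p$ is the number of real branches at $p$. Thus a real branch contributes its multiplicity minus one, and a non-real branch through a real point contributes its multiplicity.

\begin{thm}[{Klein--Schuh; see \cite{Wall} and \cite[\S3.2]{PRS}}]\label{thm:klein}
Let $C\subset\CP^2$ be an irreducible curve of degree at least $2$ defined over $\bR$, and let $C^\vee$ be its dual curve. Then
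\[\deg C-e(C)=\deg C^\vee-e(C^\vee).\]
\end{thm}

We say that the evolute \emph{crosses} a line at the smooth point $p\in\Gamma$ if the curvature at $p$ is nonzero and the signed distance from the center of curvature to the line changes sign at $p$.

\begin{prop}\label{prop:evoluteupper}
If $\Gamma$ has degree $d\ge2$, its evolute crosses a given line at no more than $2d(d-1)$ points of $\Gamma$.
\begin{proof}
We may assume that the line is the $x$-axis. Suppose that there are $k$ crossing points. They persist under perturbation, so we may also assume that:
\begin{itemize}
\item $\Gamma$ is regular and $[0:1:0]\notin X$;
\item $\Gamma_\bC$ has no vertical tangent at a point with $y=0$;
\item the polynomial $A(x,y)=\big(F(x,y)-F(x,-y)\big)/y$ is nonzero.
\end{itemize}
Since $F$ is irreducible and $\deg A\le d-1$, B\'ezout's theorem shows that the set
\[S=\{(x,y)\in\Gamma_\bC:\ y\ne0,\ (x,-y)\in\Gamma_\bC\}\subset\{F=A=0\}\]
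has at most $d(d-1)$ elements. The map $\Phi$ is injective on $\Gamma_\bC\setminus S$, so it extends to a birational morphism from $X$ onto a real curve $C\subset\CP^2$.

The differential of $\Phi$ on $\Gamma_\bC$ could vanish only where $dx=0$ and $y=0$, and we have excluded such points. Near a point at infinity, write $p(t)=v/t+O(1)$ with $v=(v_1,v_2)$, $v_1\ne0$ and $v\cdot v\ne0$. Then
\[\Phi(p(t))=[\,v_1t+O(t^2):v\cdot v+O(t):t^2\,].\]
This is a smooth branch through $[0:1:0]$, simply tangent to the line at infinity. Hence $\Phi:X\to C$ is an immersion and $\deg C=2d$. The Riemann--Hurwitz formula for a general projection gives
\[\deg C^\vee=2\deg C+\deg K_X=d^2+d.\]

Let $2m$ be the number of non-real points at infinity of $X$. All branches of $C$ are smooth, so $e(C)$ is the number of non-real points of $X$ with real image. If such a point is affine, then $x$ is real and $y$ is nonzero and purely imaginary. Its conjugate is then $(x,-y)$, so it belongs to $S$. Therefore
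\[e(C)\le2m+d(d-1).\]
By \eqref{eq:wronskian}, each of the $k$ crossing points gives a real inflection of $C$, and so a real branch of $C^\vee$ of multiplicity at least $2$. The $2m$ non-real points at infinity give non-real branches of $C^\vee$ through the real point which represents the line at infinity. Therefore
\[e(C^\vee)\ge k+2m.\]
Theorem \ref{thm:klein} now yields $k+2m\le(d^2+d)-2d+2m+d(d-1)$, that is, $k\le2d(d-1)$.
\end{proof}
\end{prop}

\subsection{Evolutes of maximal real degree}

For a graph $y=f(x)$, the ordinate of the center of curvature is
\begin{equation}\label{eq:ordinate}
f+\frac{1+(f')^2}{f''}=\frac{1+\frac12(f^2)''}{f''}.
\end{equation}
Stretching the curve vertically makes the constant in the last numerator negligible. This suggests the following definition.

\begin{defn}
A smooth point of $\Gamma$ off the $x$-axis is \emph{special} if $\Gamma$ is an analytic graph $y=f(x)$ near it and $(f^2)''$ changes sign there.
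\end{defn}

Special points persist under perturbation. They are also preserved by the maps $(x,y)\mapsto(a+bx,cy)$ with $bc\ne0$.

\begin{prop}\label{prop:special}
For every $n\ge1$, there is a curve of degree $n$ with at least $2n(n-1)$ special points which meets the $x$-axis in exactly $n$ points, all smooth and of finite positive slope.
\begin{proof}
For $n=1$, take the line $y=x$. Suppose that $\{G=0\}$ is such a curve of degree $n$, with slope $\sigma_i>0$ at $(a_i,0)$. Put $P(x)=G(x,0)$, fix $x_0>\max a_i$, and for $\rho>0$ set
\[R(x)=x_0-x+\rho\sum_{i=1}^n\frac1{x-a_i}.\]
We have $R'<0$, and $R$ has one simple zero in each of the $n+1$ components of $\bR\setminus\{a_1,\dots,a_n\}$.

Consider $T=\frac12(R^2)''=(R')^2+RR''$, which is positive at the zeros of $R$. Fix $\delta>0$ smaller than the distance between any two of the $a_i$, and let $\rho\to0$. At $x=a_i-\delta$ we have $T\to1$. At $x=a_i-\sqrt\rho$ we have
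\[R\to x_0-a_i>0,\qquad R'\to-2,\qquad R''\to-\infty,\]
so $T\to-\infty$. Moreover $R$ has a zero in $(a_i-\sqrt\rho,a_i)$, since it tends to $-\infty$ at the right end. We can thus fix $\rho$ so that $T$ changes sign at least twice in each interval $(a_i-\delta,a_i)$. The graph of $R$ then has at least $2n$ special points.

Now define the polynomial of degree $n+1$
\[F_s(x,y)=yG(x,y)-s^2R(x)P(x).\]
As $s\to0$, we have
\begin{align*}
F_s(x,y)&\to yG(x,y),\\
s^{-2}F_s(x,s^2Y)&\to P(x)\big(Y-R(x)\big),\\
s^{-2}F_s(a_i+su,\,sw)&\to P'(a_i)\big(uw-w^2/\sigma_i-\rho\big).
\end{align*}
The last limit defines the hyperbola $u=w/\sigma_i+\rho/w$. In terms of $v=w^2$, its two branches are $u=\pm(v^{1/2}/\sigma_i+\rho v^{-1/2})$, and
\[\frac{du}{dv}=\pm\frac{v-\rho\sigma_i}{2\sigma_iv^{3/2}},\qquad
\frac{d^2u}{dv^2}=\pm\frac{3\rho\sigma_i-v}{4\sigma_iv^{5/2}}.\]
At $v=3\rho\sigma_i>0$, the first derivative is nonzero and the second has a simple zero. So $d^2v/du^2$ changes sign there, and each branch has a special point.

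For small $s$, the curve $\{F_s=0\}$ inherits the special points of all three limits. Those coming from different limits are distinct, as their ordinates have exact orders $1$, $s^2$ and $s$. This gives at least
\[2n(n-1)+2n+2n=2(n+1)n\]
special points. The curve meets the $x$-axis exactly at the $n+1$ zeros of $R$, with slopes $s^2(R'+o(1))<0$. Its reflection in the $x$-axis has all the required properties.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:evolute}]
Distinct transverse intersections of the evolute with a line come from distinct crossing points of $\Gamma$. So the $\bR$-degree is at most $2d(d-1)$, by Proposition \ref{prop:evoluteupper}.

For the converse, take the curve of degree $d$ from Proposition \ref{prop:special} and apply $(x,y)\mapsto(x,\lambda y)$ with $\lambda$ large. Near each special point, the graph of $f$ becomes the graph of $g=\lambda f$, and
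\[1+\tfrac12(g^2)''=\lambda^2\big(\lambda^{-2}+\tfrac12(f^2)''\big)\]
changes sign at a nearby point. At that point $gg''=-1-(g')^2$, so the curvature is nonzero. By \eqref{eq:ordinate}, the evolute crosses the $x$-axis at $2d(d-1)$ points of the curve. These crossings persist when we perturb the curve to a regular one and move the line slightly.

For a regular curve, the map $\nu:X\to N$ of Lemma \ref{lem:count} is birational. The center of curvature is the point where the normal touches its envelope, so it is given by $\nu$ followed by the Gauss map $N\to N^\vee$. This composition is birational by biduality. A general line close to the axis is therefore transverse to the evolute, and avoids the finitely many points with more than one preimage. It meets the evolute in $2d(d-1)$ distinct real points.
\end{proof}

\end{document}
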